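\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\tO}{\widetilde O}
\newcommand{\tmeet}{\tau_{\rm meet}^{x,y}}
\newcommand{\tcoal}{\tau_{\rm coal}}
\newcommand{\tsync}{\tau_{\rm sync}}

\begin{document}
\title{On the meeting and synchronization of random walks on random DFA}
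\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We start a random walk from each of the $n$ states of a random Deterministic Finite Automaton (DFA), and couple the letters read by the walks in an arbitrary exchangeable way. Independent walks and walks reading a common word are special cases. We show that, with high probability, any two walks that survive a logarithmic time meet after an asymptotically geometric time of rate $n^{-1}(1+O(n^{-1/2+o(1)}))$. We then show that the time at which all walks have met follows the law of Kingman's coalescent, with a vanishing relative error over the entire upper tail. In particular, a random word synchronizes a random DFA after $(2+o(1))n$ letters on average, as conjectured by Quattropani and Sau. Finally, we prove that with high probability there is a synchronizing word of length $O(\sqrt n)$, the conjectured order. The best previous bound was of order $\sqrt{n\log n}$.
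\end{abstract}
\maketitle

\section{Introduction}
On a large and rapidly mixing graph, \emph{coalescing random walks} are expected to behave like Kingman's coalescent \cite{Kin}, with the mean meeting time of two walks as the unit of time. Cox \cite{Cox} proved this on tori, and Oliveira \cite{Oli} gave general sufficient conditions which do not involve reversibility. On sparse random directed graphs, finding the unit of time is a problem in itself. Quattropani and Sau \cite{QS} solved it for a random DFA with $n$ states: the meeting time of two \emph{independent} walks is asymptotically dominated by a geometric variable of mean $(1+o(1))n$, uniformly in the starting points, and this bound is attained by typical starting points. Independent continuous-time walks on the directed configuration model were later treated in \cite{ACHQ}.

In automata theory the walks are not independent, because they all read the \emph{same word}. A system of $k$ walks is then no longer a product chain, and its mixing cannot be deduced from that of a single walk. On the basis of simulations, Quattropani and Sau conjectured that the mean time needed by a random word to merge all $n$ states is nevertheless $(2+o(1))n$ \cite[Conjecture 2.7]{QS}. Recently, Cheng \cite{Che} obtained the exponential limit law for \emph{two} walks reading a common binary word.

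\medskip

Here we prove the conjecture, for a class of dynamics that contains both independent and common letters. We first extend the main theorems of \cite{QS} to this class, with polynomial error terms. We then determine the law of the time at which all $n$ walks have merged. Lastly, we turn from typical words to the best word, and show that a random DFA can be synchronized with $O(\sqrt n)$ letters. This removes the logarithmic factors from the bounds of Chapuy and Perarnau \cite{CP} and of Martinsson \cite{Mar}.

Our main tool takes the place of the First Visit Time Lemma used in \cite{QS}. We show that a logarithmic power of the kernel of $k$ walks, killed at their first meeting, is close to a matrix of rank one in Hilbert--Schmidt norm. This controls all starting points at once. The computation belongs to the tradition of the trace method for random permutations \cite{BS,FJRST}. For $k=2$ and a common binary word, such a norm bound, obtained from the same cancellation between two second moments, appears in \cite{Che}; we need it for every $k$ and every coupling. Two further arguments handle a number of walks that grows with $n$. The first uses pairs and triples to show that $O(1+n/t)$ walks are left on average at time $t$. The second shows that \emph{every} set of about $\sqrt n$ states can be compressed by many units with a word of logarithmic length.

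\medskip

Section~\ref{sec:results} contains the model, the results and a comparison with earlier work. The key estimate on the killed chain is stated in Section~\ref{sec:killed} and proved in Section~\ref{sec:qs}. We derive the results on meeting and coalescence in Section~\ref{sec:proofs}, and construct short synchronizing words in Section~\ref{sec:reset}.

\section{Model, main results, and motivations}\label{sec:results}
Fix $r\ge2$, and let $V\coloneqq[n]$ and $\cC\coloneqq[r]$. A \emph{random DFA} $G$ is a family of maps $f_c:V\to V$, $c\in\cC$, whose $rn$ values are independent and uniform. We regard $(x,c)$ as a directed edge from $x$ to $f_c(x)$ carrying the letter $c$. We write $w(x)$ for the state reached from $x$ by reading the word $w$, and call $w$ \emph{synchronizing} if $|w(V)|=1$.

A \emph{driving law} is the law of an exchangeable random vector $A=(A(x))_{x\in V}\in\cC^V$ such that
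\begin{equation}\label{eq:p}
\max_{c\in\cC}\Pr(A(1)=c)\le p,
\end{equation}
where $p<1$ does not depend on $n$. We fix one driving law for each $n$. Given independent copies $A_1,A_2,\dots$ of $A$, independent of $G$, we define a walk from every $x\in V$ by
\[
X_0^x\coloneqq x,\qquad X_t^x\coloneqq f_{A_t(X_{t-1}^x)}(X_{t-1}^x).
\]
Walks that have met stay together. The two main examples are the following.
\begin{itemize}
\item \emph{Independent letters}: the $A(x)$ are independent and uniform. This gives the coalescing random walks of \cite{QS}.
\item \emph{Common word}: all the $A(x)$ equal a single uniform letter. Then $X_t^x=W_t(x)$ for a uniform word $W_t$ of length $t$.
\end{itemize}
For $U\subseteq V$, let $X_t^U\coloneqq\{X_t^x:x\in U\}$, and put $N_t\coloneqq|X_t^V|$. We study the times
\[
\tmeet\coloneqq\inf\{t:X_t^x=X_t^y\},\qquad \sigma_j\coloneqq\inf\{t:N_t\le j\},\qquad \tcoal\coloneqq\sigma_1 .
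\]
For a common word, $\tcoal$ is the first time $\tsync$ at which $W_t$ is synchronizing. We use the following conventions.
\begin{itemize}
\item $\P$ and $\E$ refer to the law of $G$, while $\bP$ and $\bE$ refer to the walks for a given $G$. An event holds w.h.p.\ if its $\P$-probability tends to one. Throughout, $n$ is assumed large.
\item $\tO(a_n)$ denotes a quantity bounded in absolute value by $a_n\log^C n$. Here and in $O(\cdot)$, constants may depend on $p$ and on the number $k$ of walks considered. By Markov's inequality, if $Y\ge0$ and $\E Y=\tO(a_n)$, then $Y=\tO(a_n)$ w.h.p.
\end{itemize}

Our first theorem concerns two walks.

\begin{theorem}\label{th:meet}
There are random variables $\Lambda\in(0,1)$ and deterministic integers $S=O(\log n)$ such that, w.h.p., $n\Lambda=1+\tO(n^{-1/2})$ and
\begin{gather}
\sup_{t\ge S}\max_{x\ne y}\left|\frac{\bP(\tmeet>t)}{(1-\Lambda)^{t-S}}-\bP(\tmeet>S)\right|\le n^{-5},\label{eq:meet1}\\
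\sup_{t\ge0}\max_{x,y}\frac{\bP(\tmeet>t)}{(1-\Lambda)^t}\le1+O\Big(\frac{\log n}{n}\Big).\label{eq:meet2}
\end{gather}
Moreover, for any distinct states $x,y$ chosen independently of $G$, w.h.p.,
\begin{equation}\label{eq:meet3}
\sup_{t\ge0}\left|\frac{\bP(\tmeet>t)}{(1-\Lambda)^t}-1\right|=\tO(n^{-1}).
\end{equation}
\end{theorem}

For independent letters, \eqref{eq:meet2} and \eqref{eq:meet3} are quantitative versions of \cite[Theorems 2.1 and 2.2]{QS}. The estimate \eqref{eq:meet1} also describes the atypical pairs: the starting points matter only through the probability of surviving the first $S$ steps.

To describe all $n$ walks, let $Z_2,Z_3,\dots$ be independent exponential variables, with $Z_i$ of rate $\binom i2$, and set $F(s)\coloneqq\Pr(\sum_{i\ge2}Z_i>s)$.

\begin{theorem}\label{th:coal}
Let $\gamma\coloneqq-\log(1-\Lambda)$, with $\Lambda$ as in Theorem~\ref{th:meet}. Then
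\begin{equation}\label{eq:coal}
\sup_{t\ge0}\left|\frac{\bP(\tcoal>t)}{F(\gamma t)}-1\right|\overset{\P}{\longrightarrow}0 .
\end{equation}
Moreover, for every fixed $J$, the $L^1$-Wasserstein distance between the $\bP$-law of $(\sigma_j/n)_{j\le J}$ and the law of $(\sum_{i>j}Z_i)_{j\le J}$ tends to zero in $\P$-probability.
\end{theorem}

Since $\sum_{i\ge2}Z_i$ has mean $2$, the case $J=1$ proves \cite[Conjecture 2.7]{QS}:

\begin{corollary}\label{cor:sync}
For a uniformly random word, $\bE[\tsync]/n\overset{\P}{\longrightarrow}2$.
\end{corollary}

The last theorem bounds the smallest value that $\tsync$ can take.

\begin{theorem}\label{th:reset}
There is an absolute constant $C$ such that, w.h.p., $G$ has a synchronizing word of length at most $C\sqrt n$.
\end{theorem}

\begin{remark}
In \cite{QS}, the states $f_1(x),\dots,f_r(x)$ are required to be distinct for each $x$. That model is ours conditioned on an event whose probability tends to $e^{-\binom r2}>0$. All the results above therefore hold for it as well.
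\end{remark}

\subsection{Motivation and related problems: learning and synchronizing random DFAs}

\subsubsection{Learning, and meeting times}
In connection with the learning of random automata, Fish and Reyzin \cite{FR} conjectured that two given states are merged by all but a super-polynomially small fraction of the words of some linear length. The analogue for independent letters was disproved in \cite{QS}. The conjecture itself was disproved by Cheng \cite{Che}, who showed, for $r=2$ and a prescribed pair, that the fraction of words which fail to merge it is $e^{-c}+o(1)$ at length $cn$ and $n^{-\beta+o(1)}$ at length $\beta n\log n$. That paper also contains estimates on the two-walk kernel which are uniform in the starting pair. Theorem~\ref{th:meet} shows that the agreement between the results of \cite{QS} and \cite{Che} is general: to first order, the meeting rate depends neither on the law of a letter nor on the coupling.

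\subsubsection{Synchronization, and coalescence}
A composition of \emph{independent} uniform maps of $[n]$ becomes constant after $(2+o(1))n$ steps on average \cite{DS}. By Corollary~\ref{cor:sync}, the same holds when only two maps are sampled and then reused in random order. It is also asked in \cite{QS} how the proportion of synchronizing words depends on their length $t$. By \eqref{eq:coal}, this proportion is $1-(1+o(1))F(\gamma t)$, uniformly in $t$.

The length of the \emph{shortest} synchronizing word has been studied in connection with \v{C}ern\'y's conjecture. Berlinkov \cite{Ber} proved that it is finite w.h.p. Nicaud \cite{Nic} obtained the bound $O(n\log^3n)$, and Chapuy and Perarnau \cite{CP} the bound $O(\sqrt n\log n)$. Martinsson \cite{Mar} proved that it is $O(\varepsilon^{-1}\sqrt{n\log n})$ with probability $1-\varepsilon$. For $r=2$ it is conjectured to be $\Theta(\sqrt n)$ w.h.p.; see the survey \cite{Szy}. Theorem~\ref{th:reset} proves the upper bound in this conjecture. We do not improve the known lower bound, which is of order $n^{1/3}$ \cite{CP,Mar}.

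\section{Killed chain and quasi-stationarity}\label{sec:killed}
Fix $k\ge2$, and let $D=D_k$ be the set of $k$-tuples of distinct states. For a law $\xi$ on $D$, we write $\bP_\xi$ for the law of $k$ walks whose starting tuple has law $\xi$, and $\bP_x$ if $\xi=\delta_x$. Let $\tau$ be the first time at which two of these walks meet. The \emph{killed chain} has the substochastic kernel
\[
K(x,y)\coloneqq\bP\big(X_1^{x_i}=y_i\text{ for all }i\le k\big),\qquad x,y\in D .
\]
Measures are row vectors, and $\|\cdot\|_1$ is the sum of the absolute values of the entries. From now on, $L\coloneqq\lceil\log^2n\rceil$.

\begin{proposition}\label{pr:qs}
For each $k\ge2$ there is a deterministic integer $S=S_k=O(\log n)$ with the following property. W.h.p., there are $\lambda=\lambda_k\in(0,1)$ and a probability measure $\mu=\mu_k$ on $D$ such that $\mu K=\lambda\mu$ and:
\begin{enumerate}[\rm(a)]
\item $\big\|K^t(x,\cdot)-\bP_x(\tau>S)\,\lambda^{t-S}\mu\big\|_1\le n^{-5}\lambda^t$ for all $x\in D$ and $t\ge S$;
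\item $n(1-\lambda)=\binom k2+\tO(n^{-1/2})$;
\item $\bP_\mu(\text{the walks occupy at most $k-2$ states at time $L+1$})=\tO(n^{-2})$.
\end{enumerate}
\end{proposition}

By (b), $\lambda^{-S}=1+O(\log n/n)$. Using (a) for $t\ge S$ and the trivial bound for $t<S$, we obtain
\begin{equation}\label{eq:dom}
\max_{x\in D_k}\bP_x(\tau>t)\le\Big(1+O\Big(\frac{\log n}n\Big)\Big)\lambda_k^t,\qquad t\ge0 .
\end{equation}

\section{Meeting time of finitely many walks. Proof of Proposition~\ref{pr:qs}}\label{sec:qs}

\subsection{Organization of the proof}
Section~\ref{sec:ann} records two facts about short walks, averaged over $G$. In Section~\ref{sec:rank} we use them to approximate a power of $K$ by a matrix of rank one. A perturbation argument then gives (a) in Section~\ref{sec:mix}. Once (a) is known, $\mu$ can be sampled by running short walks, which leads to (b) and (c) in Section~\ref{sec:rate}.

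\subsection{Annealed walks}\label{sec:ann}
As in \cite{BCS,QS}, we generate $G$ together with the walks, revealing the head of an edge when the edge is first used. Consider finitely many walks started from $z$ distinct prescribed states, where several walks may share a starting state. Each letter, and each decision to stop a walk, may depend on the edges revealed so far and on randomness independent of $G$. The \emph{trace} $\Gamma$ is the graph formed by the starting states and the edges used. Components and cycles of $\Gamma$ refer to the underlying undirected multigraph.

A \emph{collision} occurs when the head of a newly revealed edge is a starting state or has already been visited. Every other newly revealed edge brings a new vertex. Hence, if there are $j$ collisions, the numbers of vertices and edges satisfy
\begin{equation}\label{eq:euler}
v(\Gamma)-e(\Gamma)=z-j .
\end{equation}
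In particular, $\Gamma$ has at least $z-j$ components, with equality if and only if it is a forest. Suppose that $z$ plus the total number of steps is at most $M$. Each step is then a collision with conditional probability at most $M/n$, so that
\begin{equation}\label{eq:coll}
\Pr(\text{at least $j$ collisions})\le(M^2/n)^j .
\end{equation}

A \emph{pattern} is a finite directed graph with letters on its edges, in which no two edges have the same tail and the same letter. If a pattern has $v$ vertices and $e$ edges, the expected number of its injective, letter-preserving embeddings into $G$ is
\begin{equation}\label{eq:pattern}
n(n-1)\cdots(n-v+1)\,n^{-e}\in\big[(1-v^2/n)\,n^{v-e},\ n^{v-e}\big].
\end{equation}

By exchangeability, the letters read in one step by $k$ walks at distinct states have the law of $(A(1),\dots,A(k))$, whatever these states are. Thus, up to and including time $\tau$, we may let the $i$-th walk read the $i$-th row $w_i$ of a \emph{random array} $w$, whose columns are i.i.d.\ with this law and independent of $G$.

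\subsection{Rank-one approximation}\label{sec:rank}
Let $u$ be the uniform law on $D$, let $\one$ be the column vector of ones, and set
\[
\ell\coloneqq\Big\lceil\frac{(k+1)\log n}{\log(1/p)}\Big\rceil,\qquad T\coloneqq3\ell,\qquad \nu\coloneqq uK^T,\qquad R\coloneqq K^T-\one\nu .
\]

\begin{lemma}\label{le:HS}
We have $\E\sum_{x,y\in D}R(x,y)^2=\tO(n^{-1})$ and $\E\big[|D|\sum_{y\in D}\nu(y)^2\big]=\tO(1)$.
\end{lemma}

\begin{proof}
Let $w,w'$ be independent random arrays with $T$ columns, and put $M\coloneqq2k(T+1)$. Given $w,w'$ and $x,x'\in D$, let $\cM(x,x')$ be the event that no two of the walks reading $w$ from $x$ meet, no two of the walks reading $w'$ from $x'$ meet, and $w_i(x_i)=w'_i(x'_i)$ for all $i$. Define
\[
a(w,w')\coloneqq\sum_{x\in D}\P(\cM(x,x)),\qquad b(w,w')\coloneqq\frac1{|D|}\sum_{x,x'\in D}\P(\cM(x,x')).
\]
The averages of $a$ and $b$ over $(w,w')$ are the expectations of the two terms on the right of
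\begin{equation}\label{eq:var}
\sum_{x,y}R(x,y)^2=\sum_{x,y}K^T(x,y)^2-|D|\sum_y\nu(y)^2 .
\end{equation}

Call $(w,w')$ \emph{generic} if any two occurrences of the same block of $\ell$ consecutive letters, anywhere in the $2k$ rows, lie in the same array and start in the same column. Revealing the columns one at a time and using \eqref{eq:p}, we see that two blocks in different arrays, or starting in different columns, agree with probability at most $p^\ell$. Since $a\le n^k$, non-generic pairs contribute at most $n^kM^2p^\ell=\tO(n^{-1})$ to the average of $a$.

Fix a generic pair. Let $\alpha_i$ and $s_i$ be the lengths of the longest common prefix and suffix of $w_i$ and $w'_i$. Both are smaller than $\ell$. With $\pi\coloneqq\prod_i(s_i+1)\le\ell^k$, we claim that
\begin{equation}\label{eq:ab}
b(w,w')\ge\pi\,(1-M^2/n),\qquad a(w,w')\le\pi+M^{2k+2}/n .
\end{equation}
The first assertion of the lemma then follows from \eqref{eq:var}. So does the second, because \eqref{eq:var} is nonnegative and the average of $a$ is $\tO(1)$.

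\smallskip\noindent\emph{Lower bound on $b$.}
For each $i$, choose $\beta_i\in\{T-s_i,\dots,T\}$, take two directed paths labelled by $w_i$ and $w'_i$, and glue them from time $\beta_i$ onwards. The disjoint union of these $k$ trees is a pattern with $v-e=k$. An embedding of it with starting tuples $x,x'$ realizes $\cM(x,x')$, and is determined by $x,x'$ and $G$. For given $x,x'$, different choices of $(\beta_i)$ give disjoint events. There are $\pi$ choices, so \eqref{eq:pattern} and $|D|\le n^k$ give the bound.

\smallskip\noindent\emph{Upper bound on $a$.}
Let $\Gamma$ be the trace of the $2k$ walks from $x$. By \eqref{eq:coll}, traces with more than $k$ collisions contribute at most $n^k(M^2/n)^{k+1}$ to $a$. Suppose that $\cM(x,x)$ holds with at most $k$ collisions, so that $e(\Gamma)\le v(\Gamma)$. We determine the shape of $\Gamma$.

Let $\beta_i\le T$ be the least time after which the two walks from $x_i$ use the same edges. Then $\beta_i\ge T-s_i$, and hence $\beta_i-\alpha_i>\ell$. The two walks are together at times $\alpha_i$ and $\beta_i$, and they use different edges at step $\alpha_i+1$ and at step $\beta_i$. Follow the first from time $\alpha_i$ to time $\beta_i$, and return backwards along the second. This is a closed walk that never backtracks, even cyclically. Thus every component of $\Gamma$ contains a cycle, and exactly one since $e(\Gamma)\le v(\Gamma)$.

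Our closed walk must therefore go around the cycle of its component a whole number of times. Read cyclically, it switches exactly twice between following and opposing the orientation of the edges. Each round contributes the same even number of switches, so there is only one round. The cycle thus consists of two internally disjoint directed paths from a source to a sink. They are labelled by the blocks of $w_i$ and $w_i'$ in columns $\alpha_i+1,\dots,\beta_i$.

Suppose that $x_i$ and $x_j$, with $i\neq j$, lie in the same component. The side of the cycle traced by $w_j$ is then also traced by $w_i$ or by $w'_i$. Genericity excludes $w'_i$, and forces $\alpha_i=\alpha_j$. But then the walks reading $w_i$ and $w_j$ are both at the source at time $\alpha_i$, contrary to $\cM(x,x)$. Hence $\Gamma$ has $k$ components, one for each $i$.

No edge of the cycle enters its source or leaves its sink. Therefore the common initial and final parts of the two walks from $x_i$ are simple paths, lying in the disjoint trees attached to the source and to the sink. We conclude that $\Gamma$ is an embedded copy of a pattern with $v=e$ which is determined by $(\beta_i)$. There are at most $\pi$ such patterns, and each contributes at most $1$ to $a$, by \eqref{eq:pattern}. This proves \eqref{eq:ab}.
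\end{proof}

\subsection{Mixing of the killed chain}\label{sec:mix}
\begin{proof}[Proof of Proposition~\ref{pr:qs}(a)]
For functions $g$ and signed measures $\xi$ on $D$, let
\[
\|g\|^2\coloneqq|D|^{-1}\sum_xg(x)^2,\qquad\|\xi\|_*^2\coloneqq|D|\sum_x\xi(x)^2 .
\]
Then $|\xi g|\le\|\xi\|_*\|g\|$ and $\|\xi\|_1\le\|\xi\|_*$. The operator norm of $R$, acting on either side, is at most $\eta\coloneqq(\sum_{x,y}R(x,y)^2)^{1/2}$. A meeting requires a collision, so Lemma~\ref{le:HS} and \eqref{eq:coll} show that, w.h.p.,
\[
\eta=\tO(n^{-1/2}),\qquad\|\nu\|_*=\tO(1),\qquad\nu\one=\bP_u(\tau>T)=1-\tO(n^{-1}).
\]
The rest of the argument is deterministic.

For $\theta\in[\frac12,\frac32]$, let $g_\theta\coloneqq\sum_{j\ge0}\theta^{-j}R^j\one$. Uniformly in $\theta$, we have $\|g_\theta-\one\|=\tO(n^{-1/2})$, and hence $\nu g_\theta=1+o(1)$. By continuity, we can choose $\theta$ with $\nu g_\theta=\theta$. For $g\coloneqq g_\theta$ we then have
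\[
K^Tg=(\nu g)\one+\theta(g-\one)=\theta g .
\]
The hyperplane $\cH\coloneqq\{\xi:\xi g=0\}$ is thus invariant under $K^T$. For $\xi\in\cH$ we have $\xi K^T=(\xi(\one-g))\,\nu+\xi R$, and therefore
\begin{equation}\label{eq:contract}
\|\xi K^T\|_*\le n^{-1/3}\|\xi\|_*,\qquad\xi\in\cH .
\end{equation}
It follows that $\lambda\coloneqq\theta^{1/T}$ is the spectral radius of $K$. In particular $\lambda\le1$; the strict inequality will follow from (b). By the Perron--Frobenius theorem for nonnegative matrices, there is a probability measure $\mu$ with $\mu K=\lambda\mu$. From $\theta\mu=\nu+\mu R$ we get $\|\mu\|_*\le3\|\nu\|_*$, and so $\mu g=1+\mu(g-\one)=1+o(1)$.

Put $h\coloneqq g/(\mu g)$. For each $x\in D$, the measure $\delta_x-h(x)\mu$ belongs to $\cH$. Its $\|\cdot\|_*$-norm is at most $n^k$, because $|g(x)|\le|D|^{1/2}\|g\|$. Let $m\coloneqq\lfloor t/T\rfloor$. Since $K$ does not increase $\|\cdot\|_1$, and $\lambda^t\ge2^{-m-1}$, \eqref{eq:contract} gives
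\[
\|K^t(x,\cdot)-h(x)\lambda^t\mu\|_1\le n^{k-m/3}\le n^{-6}\lambda^t,\qquad t\ge S\coloneqq4(k+6)T .
\]
Taking total masses at $t=S$ yields $|\bP_x(\tau>S)\lambda^{-S}-h(x)|\le n^{-6}$, and (a) follows.
\end{proof}

\subsection{Meeting rate}\label{sec:rate}
\begin{proof}[Proof of Proposition~\ref{pr:qs}(b) and (c)]
Averaging (a) over $x$ and using \eqref{eq:coll}, we have, w.h.p.,
\begin{equation}\label{eq:sample}
\|uK^S-\bP_u(\tau>S)\,\mu\|_1\le n^{-5},\qquad\bP_u(\tau>S)=1-\tO(n^{-1}).
\end{equation}
If $k$ walks from distinct states occupy at most $k-2$ states at time $S+L+1$, their trace has at most $k-2$ components, which requires two collisions. The $\bP_u$-probability of this event is therefore $\tO(n^{-2})$ w.h.p. With \eqref{eq:sample} and the Markov property, this proves (c).

For (b), fix $i<j$, and let $Y$ be the $\bP_u$-probability that $\tau>S$ and walks $i$ and $j$ meet at time $S+1$. Traces with two or more collisions contribute $\tO(n^{-2})$ to $\E Y$. If the event occurs with only one collision, the trace is a forest with $k-1$ components. It then consists of $k$ simple paths, which are disjoint except that paths $i$ and $j$ have the same last vertex. Conversely, every embedding of this pattern realizes the event. Here $v-e=k-1$, so \eqref{eq:pattern} gives
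\[
\E Y=n^{-1}+\tO(n^{-2}).
\]

Next, $\E Y^2$ is the probability that the event occurs for each of two families of $k$ walks on the same $G$, with independent starting tuples and arrays. Two prescribed vertex-disjoint traces are present in $G$ independently of each other. Hence the case of disjoint traces contributes at most $(\E Y)^2$. In the remaining case, the joint trace has at most $2k-3$ components. The starting tuples share exactly $s$ states with probability $O(n^{-s})$, and then at least $3-s$ collisions are needed. Thus $\operatorname{Var}(Y)=\tO(n^{-3})$.

By Chebyshev's inequality and \eqref{eq:sample}, w.h.p.,
\[
\bP_\mu(\text{walks $i$ and $j$ meet at time }1)=n^{-1}+\tO(n^{-3/2}).
\]
By (c), any two of these $\binom k2$ events occur together with probability $\tO(n^{-2})$. Since $1-\lambda=\bP_\mu(\tau=1)$, we obtain (b).
\end{proof}

\section{Proofs of the results on meeting and coalescence}\label{sec:proofs}

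\subsection{Proof of Theorem~\ref{th:meet}}
Take $S=S_2$ and $\Lambda=1-\lambda_2$, with $\Lambda=1/n$ when the conclusion of Proposition~\ref{pr:qs} fails. The estimate on $\Lambda$ is (b), the bound \eqref{eq:meet1} follows from (a) by taking total masses, and \eqref{eq:meet2} is \eqref{eq:dom}. By \eqref{eq:meet1} for $t\ge S$, and by monotonicity for $t<S$, the ratio in \eqref{eq:meet3} is at least $\bP(\tmeet>S)-n^{-5}$. For prescribed $x\neq y$, this is $1-\tO(n^{-1})$ w.h.p., by \eqref{eq:coll}. Together with \eqref{eq:meet2}, this proves \eqref{eq:meet3}. \qed

\subsection{Coming down from infinity}
A union bound over pairs would only give $\tcoal=O(n\log n)$. The next lemma is what removes the logarithm.

\begin{lemma}\label{le:down}
W.h.p., $\bE[N_t]\le2+5n/t$ for all $t\ge\sqrt n$.
\end{lemma}

\begin{proof}
Assume the conclusions of Proposition~\ref{pr:qs} for $k=2,3$. We first show that
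\begin{equation}\label{eq:drift}
\bE|X_L^U|\le m-\frac L{3n}\,m(m-1)\qquad\text{whenever }1\le|U|=m\le n^{0.9}.
\end{equation}
We may suppose $m\ge2$. Let $U'\coloneqq X^U_{S_3}$, and partition $U'$ according to the positions of the corresponding walks at time $L$. Every integer $b\ge1$ satisfies $b-1\ge\binom b2-\binom b3$. Summing over the blocks, we see that $|U'|-|X_L^U|$ is at least the number of pairs of $U'$ that have merged by time $L$, minus the number of triples of $U'$ that have merged completely.

Given $U'$, each pair merges with probability at least $1-\lambda_2^{L-S_3-S_2}-n^{-5}\ge0.9L/n$, by (a) and (b). Each triple of $U'$ is the image of a triple of $U$ with no meeting up to time $S_3$. By (a) and (c) with $k=3$, the expected number of completely merged triples is therefore at most $m^3\,\tO(n^{-2})=o(L/n)\,m(m-1)$. Consequently,
\[
\bE|X_L^U|\le\bE\Big[|U'|-\frac{0.45L}{n}|U'|(|U'|-1)\Big]+o\Big(\frac Ln\Big)m(m-1).
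\]
The expression in square brackets is increasing in $|U'|$ on $[1,n^{0.9}]$, and $|U'|\le m$. This proves \eqref{eq:drift}.

Let $b_i\coloneqq\bE|X_{iL}^U|-1$. By \eqref{eq:drift}, the Markov property and Jensen's inequality, $b_{i+1}\le b_i-\frac L{3n}b_i^2$. Hence $b_i\le3n/(iL)$, and $\bE|X_t^U|\le1+4n/t$ for $t\ge4L$. Splitting an arbitrary $U\subseteq V$ into sets of size at most $n^{0.9}$, we get
\[
\bE|X_t^U|\le\big(1+2|U|n^{-0.9}\big)(1+4n/t),\qquad t\ge4L .
\]
With $U=V$ and $t_1\coloneqq\lceil n^{0.3}\rceil$, this gives $\bE[N_{t_1}]=O(n^{0.8})$. A second application, started at time $t_1$, gives
\[
\bE[N_t]\le\big(1+O(n^{-0.1})\big)\Big(1+\frac{4n}{t-t_1}\Big)\le2+\frac{5n}t,\qquad t\ge\sqrt n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:coal}}
By a diagonal argument, there are events of probability tending to one on which the following hold for each fixed $k$ and all large $n$: the conclusions of Proposition~\ref{pr:qs} and Lemma~\ref{le:down}, and the bound $\bP_{(1,\dots,k)}(\tau\le L)\le n^{-1/2}$, which comes from \eqref{eq:coll}. It suffices to prove the two limits along an arbitrary sequence of automata in these events.

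\smallskip\noindent\emph{Step 1: finitely many walks.}
Call a sequence of laws $\xi$ on $D_k$ \emph{separated} if $\bP_\xi(\tau\le L)\to0$. We claim that, for separated $\xi$, the times spent by the walks on exactly $k,k-1,\dots,2$ states, divided by $n$, converge jointly in law to $(Z_k,\dots,Z_2)$.

By (a), $\|\xi K^{S_k}-\mu_k\|_1\to0$. Since $S_k=o(n)$, we may assume that $\xi=\mu_k$. The identity $\mu_kK^t=\lambda_k^t\mu_k$ then shows that $\tau$ is geometric and independent of the trajectory from time $\tau-1$ onwards, and that this trajectory has law $\bP_{\mu_k}(\,\cdot\mid\tau=1)$. By (b), $\tau/n$ converges in law to $Z_k$, which settles the case $k=2$. For $k\ge3$, (b) and (c) show that, with probability $1-\tO(n^{-1})$, the walks occupy exactly $k-1$ states at both times $\tau$ and $\tau+L$. Conditionally on there being $k-1$ states at time $\tau$, their law is thus separated, and they are independent of $\tau$. The claim follows by induction.

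\smallskip\noindent\emph{Step 2: all walks.}
Fix $k\ge8$ and let $t=\lceil20n/k\rceil$. Lemma~\ref{le:down} gives $\bP(N_t>k)\le1/2$. Since $X_t^U\subseteq X_t^V$, the same bound holds from any initial set, so $\bE[\sigma_k]\le2\lceil20n/k\rceil$. By \eqref{eq:dom} and the strong Markov property, the mean time during which $N_t=i$ is at most $(1+o(1))n/\binom i2$, for each fixed $i\ge2$. As $\sum_{i>j}\binom i2^{-1}=2/j$ and $k$ is arbitrary,
\begin{equation}\label{eq:meanub}
\limsup_{n\to\infty}\bE[\sigma_j]/n\le2/j,\qquad j\ge1 .
\end{equation}

For $k>J$, let $\sigma_j^k\le\sigma_j$ be the first time at which the walks from $1,\dots,k$ occupy at most $j$ states. By Step 1, $(\sigma^k_j/n)_{j\le J}$ converges in law to $(\sum_{j<i\le k}Z_i)_{j\le J}$. Fatou's lemma gives $\liminf_n\bE[\sigma_j^k]/n\ge2/j-2/k$. Comparing with \eqref{eq:meanub},
\[
\limsup_{n\to\infty}\bE|\sigma_j-\sigma_j^k|/n\le2/k .
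\]
Letting $k\to\infty$, we find that $(\sigma_j/n)_{j\le J}$ converges in law to $(\sum_{i>j}Z_i)_{j\le J}$, and that the means converge too. For nonnegative vectors, this is equivalent to convergence in $L^1$-Wasserstein distance.

\smallskip\noindent\emph{Step 3: the upper tail.}
Let $\cN_s\coloneqq\min\{j\ge 1:\sum_{i>j}Z_i\le s\}$ be the number of blocks of Kingman's coalescent at time $s>0$. We use the classical formulas (see \cite{Tav})
\[
F(s)=\sum_{i\ge2}(-1)^i(2i-1)e^{-\binom i2s},\qquad {\rm E}[\cN_s-1]=\sum_{i\ge2}(2i-1)e^{-\binom i2s}.
\]
The second quantity exceeds the first by at least $\Pr(\cN_s\ge3)$. Hence
\begin{equation}\label{eq:three}
e^sF(s)\to3,\qquad e^s\Pr(\cN_s=2)\to3,\qquad e^s\,{\rm E}[\cN_s-1]\to3\qquad\text{as }s\to\infty .
\end{equation}

Fix $s>0$, and let $t_0\coloneqq2\lfloor sn/2\rfloor$ and $S=S_2$. By Step 2, $N_{t_0}$ converges in law to $\cN_s$, and $\bP(N_{t_0}=N_{t_0+S}=2)\to\Pr(\cN_s=2)$. Restarting the walks from all of $V$ at time $t_0/2$, we get
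\[
\bE[N_{t_0};N_{t_0}>k]\le\bP(N_{t_0/2}>k)\,\bE[N_{t_0/2}]\le\bE[N_{t_0/2}]^2/k .
\]
By Lemma~\ref{le:down}, the variables $N_{t_0}$ are thus uniformly integrable, and $\bE[N_{t_0}]\to{\rm E}[\cN_s]$.

For $t\ge t_0+S$, the Markov property at time $t_0$ yields
\[
\bP(N_{t_0}=N_{t_0+S}=2)-n^{-5}\le e^{\gamma(t-t_0)}\,\bP(\tcoal>t)\le(1+o(1))\,\bE[N_{t_0}-1].
\]
For the lower bound, we applied \eqref{eq:meet1} on the event $\{N_{t_0}=2\}$. For the upper bound, we applied \eqref{eq:meet2} to the pairs formed by one remaining walk and each of the others. Now $\gamma t_0\to s$. Given $\varepsilon>0$, \eqref{eq:three} lets us choose $s$ so that, for large $n$, both $e^{\gamma t}\bP(\tcoal>t)$ and $e^{\gamma t}F(\gamma t)$ are within $\varepsilon$ of $3$ for all $t\ge t_0+S$.

For $t<t_0+S$, we have $F(\gamma t)\ge F(2s)>0$. Moreover $\bP(\tcoal>t)-F(\gamma t)\to0$ uniformly in this range, by Step 2, the continuity of $F$, and $n\gamma\to1$. This proves \eqref{eq:coal}. \qed

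\section{Short synchronizing words. Proof of Theorem~\ref{th:reset}}\label{sec:reset}
We use only two letters, so we assume $r=2$. Martinsson's construction \cite{Mar} first shrinks $V$ by a long word, and then merges the remaining states one pair at a time, at a cost of $O(\log n)$ letters each. We insert an intermediate phase, in which a word of logarithmic length merges many pairs.

\begin{proposition}\label{pr:compress}
There is an absolute constant $c_0\in(0,1/20]$ such that the following holds w.h.p. For every $U\subseteq V$ of size $m\in[\sqrt n/\log n,\sqrt n]$, some word $w$ of length at most $3\log_2n$ satisfies
\[
|w(U)|\le m-j(m),\qquad\text{where}\quad j(m)\coloneqq\Big\lfloor\frac{0.03\log n}{\log\big(n/(c_0m^2)\big)}\Big\rfloor .
\]
\end{proposition}

In this range of $m$ we have $j(m)\le0.02\log n$, and $j(m)\to\infty$ uniformly. The proposition is proved by a union bound over $U$, so we need a failure probability much smaller than $n^{-\sqrt n}$. We first find many disjoint sets inside images of $U$, revealing few edges. We then show that, with overwhelming probability, one of these sets can be compressed.

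\subsection{Spreading a set}
Let $d\coloneqq\lfloor0.4\log_2n\rfloor-1$. For $U$ as in Proposition~\ref{pr:compress}, let $B_i$ be the set of states reached from $U$ by words of length at most $i$. Note that $|B_d|\le2^{d+1}m\le n^{0.9}$.

\begin{lemma}\label{le:expand}
There is an absolute constant $c_1\in(0,1)$ such that, w.h.p., every such $U$ satisfies
\begin{equation}\label{eq:expand}
|B_d\setminus B_{d-1}|\ge2c_1\,2^dm .
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta\coloneqq50/\log n$ and $\sqrt n/\log n\le b\le n^{0.9}$. Suppose that a set $B$ of size $b$ satisfies $|B\cup f_1(B)\cup f_2(B)|<(2-\delta)b$. Then this union lies in a set of size $b'\coloneqq\lfloor(2-\delta)b\rfloor$. The probability that such a $B$ exists is at most
\[
\binom n{b'}2^{b'}\Big(\frac{b'}n\Big)^{2b}\le(2e)^{b'}\Big(\frac{b'}n\Big)^{2b-b'}\le\big((2e)^2(2n^{-0.1})^\delta\big)^b\le e^{-b}.
\]
Summing over $b$, we see that w.h.p.\ no such set exists. On this event, $|B_{i+1}|\ge(2-\delta)|B_i|$ for all $U$ and all $i<d$. Hence $|B_d\setminus B_{d-1}|\ge(1-\delta)(2-\delta)^{d-1}m$, which suffices because $\delta d$ is bounded.
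\end{proof}

We set $c_0\coloneqq c_1^2/20$. Suppose that \eqref{eq:expand} holds. To each state of $B_d\setminus B_{d-1}$, assign the lexicographically first word of length $d$ which leads to it from $U$. No word is assigned to more than $m$ states, so at least $c_12^d$ words are assigned to at least $c_1m$ states each. Writing $B\coloneqq B_{d-1}$, we obtain pairwise disjoint sets $B,U_1,\dots,U_H$ with
\begin{equation}\label{eq:family}
|B|\le n^{0.9},\qquad H\ge c_1n^{0.4}/4,\qquad|U_\alpha|=m'\coloneqq\lceil c_1m\rceil,
\end{equation}
and words $v_\alpha$ of length $d$ such that $U_\alpha\subseteq v_\alpha(U)$. Both the validity of \eqref{eq:expand} and these sets are determined by a breadth-first exploration from $U$ which reveals only the edges leaving $B$.

\subsection{Merging many pairs}
Let $t_*\coloneqq\lceil\log_2n\rceil$ and $j\coloneqq j(m)$. A \emph{witness} consists of an index $\alpha\le H$, a word $w$ of length $t_*+j$, and $j$ disjoint pairs of states in $U_\alpha$, subject to the following condition. For each $i\le j$, the two walks reading $w$ from the $i$-th pair first meet at time $t_*+i$, and avoid $B$ up to that time. The \emph{support} of the witness is the set of states visited by these $2j$ walks up to their respective meeting times. Whether something is a witness does not depend on the edges leaving $B$.

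\begin{lemma}\label{le:witness}
Let $m\in[\sqrt n/\log n,\sqrt n]$, and let $B,U_1,\dots,U_H$ be deterministic disjoint sets satisfying \eqref{eq:family}. Then the probability that there is no witness is at most $\exp(-n^{0.6})$.
\end{lemma}

\begin{proof}
We use the device introduced by Bollob\'as \cite{Bol} for cliques in random graphs. Let $Y$ be the maximum number of witnesses with pairwise disjoint supports. Changing one value $f_c(x)$ can only destroy witnesses whose support contains $x$, so it changes $Y$ by at most one. There are $2n$ independent values, and the bounded differences inequality \cite{McD} gives $\P(Y=0)\le\exp(-(\E Y)^2/n)$. It remains to show that $\E Y\ge n^{0.8}$.

A \emph{trial} is a uniformly random pair $(\alpha,w)$, independent of $G$. It \emph{succeeds} if it can be completed to a witness.

\smallskip\noindent\emph{Step 1: a trial succeeds with probability at least $n^{-0.03}/2$.}
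Fix $(\alpha,w)$, and run the $m'$ walks from $U_\alpha$ simultaneously, revealing edges as they are used. At each step, call a state \emph{forbidden} if it lies in $B$ or was visited at an earlier time. There are at most $2n^{0.9}$ such states. All walks are initially active. After each step, we discard every active walk that lands on a forbidden state or on the same state as another active walk.

The active walks occupy distinct states whose outgoing edges are unrevealed, so their next positions are independent and uniform. In particular, a given walk is discarded at a given step with probability at most $3n^{-0.1}$. By Markov's inequality, the number of active walks falls below $m'/2$ with probability $\tO(n^{-0.1})$.

Suppose that $a\ge m'/2$ walks are active, and put $Q\coloneqq\binom a2$, so that $(m')^2/10\le Q\le n/2$. By Bonferroni's inequality, the conditional probability that two of them land on the same non-forbidden state at the next step is at least
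\[
(1-2n^{-0.1})\frac Qn-\frac{Q^2}{2n^2}\ge\frac Q{2n}\ge\frac{c_0m^2}n .
\]
Call a step \emph{good} if this happens, or if fewer than $m'/2$ walks were active before it. The steps $t_*+1,\dots,t_*+j$ are all good with probability at least $(c_0m^2/n)^j\ge n^{-0.03}$. If they are all good and the number of active walks never falls below $m'/2$, we obtain a witness; the pairs are disjoint because merged walks are discarded. The success probability is thus at least $n^{-0.03}-\tO(n^{-0.1})$.

\smallskip\noindent\emph{Step 2: two independent trials admit witnesses with intersecting supports with probability $\tO(n^{-0.9})$.}
Let the trials be $(\alpha,w)$ and $(\alpha',w')$. On the event in question, there are pairs $\{x,y\}\subseteq U_\alpha$ and $\{x',y'\}\subseteq U_{\alpha'}$ which first meet after time $t_*$, under $w$ and $w'$ respectively, and whose four walks, stopped at these meetings, have a connected trace. Let $z\coloneqq|\{x,y,x',y'\}|$. A connected trace needs at least $z-1$ collisions. We apply \eqref{eq:coll}, recalling that $m'\le\sqrt n$.
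\begin{itemize}
\item The case $z=4$ has probability at most $n^2\,\tO(n^{-3})=\tO(n^{-1})$.
\item The case $z=3$ requires $\alpha=\alpha'$. It has probability at most $H^{-1}n^{3/2}\,\tO(n^{-2})=\tO(n^{-0.9})$.
\item The case $z=2$ with at least two collisions has probability at most $n\,\tO(n^{-2})=\tO(n^{-1})$.
\item If $z=2$ and there is only one collision, the trace is a tree. Follow $w$ from $x$ to the meeting point, and then go backwards to $y$. This walk does not backtrack, so it is the unique path from $x$ to $y$ in the tree. The same holds for $w'$. Hence $w$ and $w'$ have the same first $t_*$ letters, an event of probability $2^{-t_*}\le1/n$.
\end{itemize}

\smallskip\noindent\emph{Step 3: conclusion.}
Perform $\lceil n^{0.85}\rceil$ independent trials, and select a witness for each successful one. For each two selected witnesses with intersecting supports, delete one of them. The remaining witnesses have disjoint supports, so
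\[
\E Y\ge\tfrac12n^{0.85-0.03}-\tO(n^{1.7-0.9})\ge n^{0.8}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:compress}]
Fix $U$, and condition on the exploration which reveals the edges leaving $B=B_{d-1}$. The other edges remain independent and uniform. By Lemma~\ref{le:witness}, the probability that \eqref{eq:expand} holds but no witness exists is at most $\exp(-n^{0.6})$. There are at most $(n+1)^{\sqrt n}$ sets $U$. By a union bound and Lemma~\ref{le:expand}, w.h.p.\ every $U$ has a witness.

If $(\alpha,w)$ belongs to such a witness, then $w$ merges $j(m)$ disjoint pairs of $v_\alpha(U)$. The word $v_\alpha$ followed by $w$ thus maps $U$ to at most $m-j(m)$ states. Its length is $d+t_*+j(m)\le3\log_2n$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:reset}}
Assume the conclusions of Proposition~\ref{pr:compress}, and those of Theorem~\ref{th:meet} and Lemma~\ref{le:down} for a common uniform word. We build a synchronizing word in three phases.

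First, Lemma~\ref{le:down} gives $\bE[N_t]\le\sqrt n$ for $t=\lceil6\sqrt n\rceil$. Hence some word of this length maps $V$ to at most $\sqrt n$ states.

Second, while the current image has size $m\ge\sqrt n/\log n$, we append the word given by Proposition~\ref{pr:compress}. If the size drops from $m$ to $m''$, we divide the length of this word equally among the integers $i\in(m'',m]$. For an absolute constant $C_1$, each of them receives at most
\[
\frac{3\log_2n}{j(m)}\le C_1\log\frac n{c_0m^2}\le C_1\log\frac n{c_0i^2}.
\]
No integer is used twice. By Stirling's formula, the total length of this phase is at most
\[
C_1\sum_{i\le\sqrt n}\log\frac n{c_0i^2}=O(\sqrt n).
\]

Third, \eqref{eq:meet1} gives $\bP(\tmeet>S+1)\le(1-\Lambda)(1+n^{-5})<1$ for all $x\neq y$. Every pair of states is therefore merged by a word of length $S+1=O(\log n)$, as is also known from \cite{Mar}. We merge the remaining states, fewer than $\sqrt n/\log n$ in number, one pair at a time. This takes $O(\sqrt n)$ further letters and completes the proof. \qed

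\end{document}
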